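\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}

\title{Witt groups of perverse sheaves via lattices of subobjects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"urmann and Woolf decomposed the Witt group of perverse sheaves on a space with even-dimensional strata into Witt groups of local systems. They also proved a splitting relation for its elements, and identified it with a Balmer--Witt group of the constructible derived category. We give a short proof of all three results, based on two criteria for a form to have a lagrangian. It uses no uniqueness theorem for anisotropic forms, no d\'evissage and no triangulated sublagrangian reduction.

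The proof applies to any self-dual glued $t$-structure. It does not need $2$ to be invertible, nor the enriched octahedral axiom, and the decomposition only needs the heart of the quotient category to be noetherian.
\end{abstract}

\maketitle

\section{Introduction}

For many singular spaces the intersection form on intersection cohomology is non-degenerate, and so has a signature and a Witt class. When such a space maps to a stratified space $X$ one would like to write these invariants as sums of contributions from the strata of $X$. Cappell and Shaneson \cite{CS} approached this problem through self-dual complexes of sheaves. Sch\"urmann and Woolf \cite{SW} determined the structure of the group in which the classes of these complexes lie.

To state their result, let $X$ be a finite-dimensional topologically stratified space whose strata are connected and of even dimension. Fix a coefficient field, and write $\Perv(X)\subset \mathrm{D}^b_c(X)$ for the perverse sheaves inside the constructible derived category. For $\epsilon=\pm1$ let $W_\epsilon$ denote the Witt group of $\epsilon$-symmetric forms.

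\begin{theorem}[{\cite[Corollary 3.2, Theorem 2.19, Proposition 2.14]{SW}}]\label{main}
\leavevmode
\begin{enumerate}
\item \emph{(Canonical decomposition.)} If $X$ has finitely many strata then
\[
W_\epsilon(\Perv(X))\cong\bigoplus_{S}W_{\epsilon\epsilon_S}(\Loc(S),or_S),\qquad \epsilon_S=(-1)^{\dim S/2}.
\]
The summands are the Witt groups of local systems on the strata, for forms with values in the orientation sheaf. A form on a simple local system corresponds to its intermediate extension.
\item \emph{(Splitting relation.)} Let $\imath$ be the inclusion of a closed union of strata and $\jmath$ that of its complement. Every non-degenerate $\epsilon$-symmetric form $\beta$ in $\mathrm{D}^b_c(X)$ satisfies
\[
[\beta]=[\imath_*\imath^{!*}\beta]+[\jmath_{!*}\jmath^*\beta].
\]
\item \emph{(Balmer--Witt groups.)} $W_{2r}(\mathrm{D}^b_c(X))\cong W_{(-1)^r}(\Perv(X))$, and the Balmer--Witt groups of odd index vanish.
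\end{enumerate}
\end{theorem}

The equation in (2) is read using the isomorphism in (3). Combined with \cite[Theorem 7.4]{You}, part (3) also identifies these groups with Youssin's cobordism groups \cite[Corollary 2.15]{SW}; we have nothing to add to that deduction.

In \cite{SW}, part (3) rests on Balmer's sublagrangian construction \cite[Theorem 4.20]{Bal}, and it is assumed that $2$ is invertible and that the enriched octahedral axiom holds. Part (2) uses (3) and a calculus of isotropic reductions for degenerate forms. Part (1) uses in addition Youssin's uniqueness theorem for anisotropic representatives \cite[Theorem 4.9]{You} and the classification of simple perverse sheaves. The classical alternative to Youssin's theorem is hermitian d\'evissage, which is derived from a Jordan--H\"older theorem for forms \cite[\S6]{QSS}.

We replace all of this by two criteria, each proved directly from the definitions. Write $\beta_a$ for the non-degenerate form which $\beta$ induces on $a/(a\cap a^\perp)$.
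\begin{itemize}
\item In an abelian category, $\beta$ has a lagrangian if and only if $\beta_a\oplus\beta_{a^\perp}$ has one, for any given subobject $a$ (Lemma \ref{key}).
\item In a triangulated category with self-dual $t$-structure, $\beta$ has a lagrangian if and only if $H^0\beta$ has one (Proposition \ref{heart}).
\end{itemize}
The second criterion is the main saving. A subobject of $H^0b$ determines an exact triangle through $b$ up to \emph{unique} isomorphism. The triangle determined by a lagrangian is therefore self-dual automatically, and no form has to be constructed on a cone. For the decomposition, we lift a lagrangian from the open part to a subobject $a$, which need not be isotropic, and split along $a$. This one step finds the kernel of restriction to the open part and shows that the proposed complement meets it trivially.

Several ingredients are known. Isotropic reduction in abelian categories is treated in \cite{QSS}, and Corollary \ref{three}(2) is \cite[Proposition 2.9]{SW}. The shortest account of the abelian theory that we know is that of Bayer-Fluckiger and Taelman \cite[\S3]{BT}, for finite-dimensional modules over an algebra with involution. They prove parts (1) and (3) of Corollary \ref{three} in that setting, the former by a dimension count. The modular law calculation in Lemma \ref{key} is classical and appears in \cite[\S4.2]{BT}. The triangles of Lemma \ref{cuts} are refined truncations in the manner of \cite[\S1.3]{BBD}, and their uniqueness is the argument of \cite[Proposition 1.1.9]{BBD}. Truncation is used to compare a complex with its $H^0$ in the cobordism setting of \cite{You,FPS}, and an analogue of (3) for stable $\infty$-categories is proved by algebraic surgery in \cite[\S1.3]{Nine}. Our contribution is to derive the whole theorem from the two criteria, within ordinary triangulated categories.

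In \S\ref{witt} we prove the algebraic statements for arbitrary self-dual glued $t$-structures, which is the generality of \cite{SW}. We quote no results about Witt groups, only the basic properties of $t$-structures and gluing from \cite[\S\S1.3, 1.4]{BBD}. Theorem \ref{main} is deduced in \S\ref{strat}.

\section{Witt groups}\label{witt}

\subsection{Categories with duality}

All categories are additive and essentially small. A \emph{duality} is a contravariant additive endofunctor $D$ with an isomorphism $\chi\colon\id\to D^2$ such that $D\chi_b\circ\chi_{Db}=\id$. A \emph{form} on $b$ is a morphism $\beta\colon b\to Db$ with $D\beta\circ\chi_b=\beta$. It is \emph{non-degenerate} if it is invertible. Its \emph{restriction} along $f\colon x\to b$ is $\beta|_f=Df\circ\beta\circ f$. Functors which commute with duality preserve forms and restrictions. Antisymmetric forms are the forms for $(D,-\chi)$, so every result below covers them too.

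Suppose the category is abelian. Then $D$ is exact, being an anti-equivalence. By symmetry, any form $\alpha$ on $a$ is the restriction of a unique form $\overline\alpha$ on $a/\ker\alpha\cong\im\alpha$. This form is monic and symmetric, hence non-degenerate. If $p$ is an epimorphism onto $a$ then $Dp$ is monic, so $\ker(\alpha|_p)=p^{-1}(\ker\alpha)$ and
\begin{equation}\label{epi}
\overline{\alpha|_p}\cong\overline\alpha .
\end{equation}

Let $\beta$ be a non-degenerate form on $b$. The \emph{orthogonal} of a subobject $a\subset b$ is
\[
a^\perp=\ker(Df\circ\beta),
\]
where $f$ is any morphism with image $a$. Since $D$ is an anti-equivalence, $\perp$ is an order-reversing bijection of the lattice of subobjects, so it exchanges sums and intersections. It is an involution because, by symmetry, $a'\subset a^\perp$ if and only if $a\subset a'^\perp$. We put
\[
\beta_a=\overline{\beta|_a},\qquad\text{a non-degenerate form on } a/(a\cap a^\perp).
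\]

A \emph{lagrangian} is a subobject $l$ with $l=l^\perp$, and $\beta$ is \emph{metabolic} if it has one. For example the diagonal is a lagrangian for $\beta\oplus-\beta$. The \emph{Witt group} $W$ is the monoid of isometry classes of non-degenerate forms modulo the metabolic ones. Thus $[\beta]=0$ means that $\beta\oplus\eta$ is metabolic for some metabolic $\eta$.

\subsection{The splitting relation}

In this subsection $\beta$ is a non-degenerate form on an object $b$ of an abelian category with duality.

\begin{lemma}\label{key}
For any subobject $a\subset b$, the form $\beta$ is metabolic if and only if $\beta_a\oplus\beta_{a^\perp}$ is metabolic.
\end{lemma}

\begin{proof}
Put $k=a\cap a^\perp$, so that $k\subset k^\perp=a+a^\perp$. The restriction of $\beta$ along the epimorphism $a\oplus a^\perp\to k^\perp$ is $\beta|_a\oplus\beta|_{a^\perp}$. By \eqref{epi}, $\beta_a\oplus\beta_{a^\perp}$ is isometric to the form $\beta_{k^\perp}$ on $k^\perp/k$.

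For $k\subset m\subset k^\perp$ the orthogonal of $m/k$ is $m^\perp/k$. So $\beta_{k^\perp}$ is metabolic exactly when $\beta$ has a lagrangian containing $k$. If $\beta$ has any lagrangian $l$, then $m=(l\cap k^\perp)+k$ is such a lagrangian, because the modular law gives
\[
m^\perp=(l+k)\cap k^\perp=(l\cap k^\perp)+k=m. \qedhere
\]
\end{proof}

\begin{corollary}\label{three}
\leavevmode
\begin{enumerate}
\item If $[\beta]=0$ then $\beta$ is metabolic.
\item $[\beta]=[\beta_a]+[\beta_{a^\perp}]$ for every subobject $a\subset b$.
\item If the category is noetherian then its Witt group is generated by forms on simple objects.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose $\beta\oplus\eta$ is metabolic and $n$ is a lagrangian for $\eta$. Apply the lemma to the subobject $0\oplus n$. Its orthogonal is $b\oplus n$, and the two induced forms are $0$ and $\beta$.

(2) Apply the lemma to the metabolic form $\beta\oplus-\beta$ and the subobject $a\oplus0$, whose orthogonal is $a^\perp\oplus b$. It shows that $\beta_a\oplus\beta_{a^\perp}\oplus-\beta$ is metabolic.

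(3) By duality the category is also artinian, so objects have finite length. If $0\neq a\neq b$ then both terms on the right of (2) are forms on objects shorter than $b$. Now use induction.
\end{proof}

\subsection{Balmer--Witt groups of triangulated categories}

We recall the definitions of \cite{Bal}, which make sense whether or not $2$ is invertible. Let $\B$ be triangulated and $\delta=\pm1$. A \emph{$\delta$-duality} is a duality with $D(x[1])=(Dx)[-1]$ and $\chi_{x[1]}=\chi_x[1]$ such that, whenever
\[
T\colon\quad x\xrightarrow{\ u\ }b\xrightarrow{\ v\ }y\xrightarrow{\ w\ }x[1]
\]
is exact, so is the triangle $(Dv,Du,\delta(Dw)[1])$. Given a non-degenerate form $\beta$ on $b$ we may write this dual triangle as
\[
T^\beta\colon\quad Dy\xrightarrow{\ \beta^{-1}\circ Dv\ }b\xrightarrow{\ Du\circ\beta\ }Dx\xrightarrow{\ \delta(Dw)[1]\ }(Dy)[1].
\]
The form $\beta$ is \emph{neutral}, with lagrangian $u$, if there is an exact triangle $T$ in which
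\begin{equation}\label{neutral}
y=Dx,\qquad v=Du\circ\beta,\qquad \delta(Dw)[1]=\chi_x[1]\circ w .
\end{equation}
For a $1$-duality $(D,\chi)$, the \emph{Balmer--Witt group} $W_i(\B)$ consists of the non-degenerate forms modulo the neutral ones for the $(-1)^i$-duality
\[
D_ix=(Dx)[-i],\qquad\chi_i=(-1)^{i(i-1)/2}\chi .
\]

Fix a $t$-structure on $\B$, not necessarily bounded, with heart $\B^0$. Recall that
\begin{equation}\label{hom}
\Hom(x,y)=\Hom(H^0x,H^0y)\qquad\text{for } x\in\B^{\le0},\ y\in\B^{\ge0}.
\end{equation}
Call an exact triangle $T$ as above a \emph{cut} of $b$ if $x\in\B^{\le0}$ and $y\in\B^{\ge0}$. In that case $0\to H^0x\to H^0b\to H^0y\to0$ is exact, and we call $H^0x\subset H^0b$ the \emph{subobject of the cut}.

\begin{lemma}\label{cuts}
Every subobject of $H^0b$ is the subobject of a cut. If two cuts $(u,v,w)$ and $(u',v',w')$ of $b$ have the same subobject, then there are unique morphisms $f$ and $h$ with $u'f=u$ and $hv=v'$, and $(f,\id_b,h)$ is an isomorphism of triangles.
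\end{lemma}

\begin{proof}
Given $m\subset H^0b$, put $q=H^0b/m$ and complete the morphism $\tau^{\le0}b\to q$ to an exact triangle $x\to\tau^{\le0}b\to q\to x[1]$. Then $x\in\B^{\le1}$, and the long exact sequence gives $H^0x=m$ and $H^1x=0$. Hence $x\in\B^{\le0}$. By the octahedral axiom the cone of $x\to b$ is an extension of $\tau^{>0}b$ by $q$, so it lies in $\B^{\ge0}$.

If two cuts have the same subobject then $v'u=0$ by \eqref{hom}. So $u$ factors through $u'$, and the factorisation extends to a morphism of triangles $(f,\id_b,h)$. Both $f$ and $h$ are unique because $\Hom(x,y'[-1])=\Hom(x[1],y')=0$. Exchanging the two cuts gives a morphism in the other direction, which by uniqueness is an inverse.
\end{proof}

\begin{lemma}\label{selfdual}
Let $\beta$ be a non-degenerate form on $b$ for a $\delta$-duality. If $T$ and $T^\beta$ are cuts of $b$ with the same subobject, then $\beta$ is neutral.
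\end{lemma}

\begin{proof}
Lemma \ref{cuts} gives an isomorphism $h\colon y\to Dx$ with $hv=Du\circ\beta$. Replacing $T$ by an isomorphic cut, we may assume that $y=Dx$ and $v=Du\circ\beta$. Then $T$ and $T^\beta$ have the same second morphism, and their first morphisms satisfy
\[
(\beta^{-1}\circ Dv)\circ\chi_x=\beta^{-1}\circ D\beta\circ\chi_b\circ u=u .
\]
By the uniqueness in Lemma \ref{cuts}, the isomorphism $T\to T^\beta$ is $(\chi_x,\id,\id)$. Its third commuting square is the last equation of \eqref{neutral}.
\end{proof}

Now let $D$ be a $1$-duality for which the $t$-structure is \emph{self-dual}, that is $D(\B^{\ge0})=\B^{\le0}$. Then $D$ exchanges $\tau^{\le0}$ and $\tau^{\ge0}$, so it preserves $\B^0$ and commutes with $H^0$. Concretely, by \eqref{hom}, $H^0\beta$ is the unique form on $H^0b$ which has the same restriction to $\tau^{\le0}b$ as $\beta$.

\begin{proposition}\label{heart}
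A non-degenerate form $\beta$ in $\B$ is neutral if and only if $H^0\beta$ is metabolic. Consequently $H^0$ induces an isomorphism $W_0(\B)\cong W(\B^0)$, inverse to the map induced by inclusion. More generally
\[
W_{2r}(\B)\cong W_{(-1)^r}(\B^0)\qquad\text{and}\qquad W_{2r+1}(\B)=0 .
\]
\end{proposition}

\begin{proof}
For any $u\colon x\to b$ we have $\ker H^0(Du\circ\beta)=(\im H^0u)^\perp$. If $u$ is a lagrangian for $\beta$, the long exact sequence therefore shows that $\im H^0u$ is a lagrangian for $H^0\beta$. Conversely, let $m$ be a lagrangian for $H^0\beta$ and let $T$ be a cut with subobject $m$. By self-duality $T^\beta$ is a cut, and by the same formula its subobject is $m^\perp=m$. So $\beta$ is neutral by Lemma \ref{selfdual}.

In particular $\beta\oplus-\beta$ is neutral, and $H^0$ induces a homomorphism of groups $W_0(\B)\to W(\B^0)$. It is surjective because $H^0\beta=\beta$ for forms in the heart. It is injective by Corollary \ref{three}(1) and the criterion just proved.

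The $t$-structure $\B^{\le r}$ is self-dual for $D_{2r}$. The shift $[-r]$ identifies $(\B^0,D,(-1)^r\chi)$ with its heart, which gives the result for $W_{2r}$. Finally $D_{2r+1}$ exchanges $\B^{\le r}$ and $\B^{>r}$. For any non-degenerate form $\beta$ for this duality, let $T$ be the triangle $\tau^{\le r}b\to b\to\tau^{>r}b$. Both $T$ and $T^\beta$ are cuts for the $t$-structure $\B^{\le r}$, and both have subobject $H^rb$. So $\beta$ is neutral by Lemma \ref{selfdual}.
\end{proof}

\subsection{Gluing and splitting}\label{gluing}

Let $\A\xrightarrow{\imath_*}\B\xrightarrow{\jmath^*}\C$ be gluing data in the sense of \cite[\S1.4]{BBD}. Thus $\imath_*$ identifies $\A$ with the kernel of $\jmath^*$, there are adjunctions $\imath^*\dashv\imath_*\dashv\imath^!$ and $\jmath_!\dashv\jmath^*\dashv\jmath_*$ with $\jmath_!$ and $\jmath_*$ fully faithful, and counit and unit fit into exact triangles
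\begin{equation}\label{triangle}
\jmath_!\jmath^*b\longrightarrow b\longrightarrow\imath_*\imath^*b\longrightarrow\jmath_!\jmath^*b[1].
\end{equation}
Assume that the three categories have $1$-dualities with which $\imath_*$ and $\jmath^*$ commute. By uniqueness of adjoints, duality exchanges $\imath^!$ with $\imath^*$, $\jmath_!$ with $\jmath_*$, and the corresponding counits with units.

Give $\A$ and $\C$ self-dual $t$-structures and $\B$ the glued one, which is again self-dual. Then $\imath_*$ and $\jmath^*$ are $t$-exact and $\jmath_!$ is right $t$-exact. We regard $\A^0$ as the subcategory of objects of $\B^0$ killed by $\jmath^*$.

There are natural morphisms $\imath^!\to\imath^*$ and $\jmath_!\to\jmath_*$, characterised by the property that $\imath_*\imath^!\to\imath_*\imath^*$ and $\jmath_!\jmath^*\to\jmath_*\jmath^*$ are the counit followed by the unit. The \emph{intermediate restriction} and \emph{intermediate extension} are
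\[
\imath^{!*}=\im(H^0\imath^!\to H^0\imath^*),\qquad \jmath_{!*}=\im(H^0\jmath_!\to H^0\jmath_*).
\]
Non-degenerate forms $\beta$ on $b\in\B$ and $\gamma$ on $c\in\C$ give forms
\[
\beta^!\colon\ \imath^!b\to\imath^*b\xrightarrow{\imath^*\beta}\imath^*Db\cong D\imath^!b,
\qquad
\gamma_!\colon\ \jmath_!c\to\jmath_*c\xrightarrow{\jmath_*\gamma}\jmath_*Dc\cong D\jmath_!c,
\]
and the induced forms on $\imath^{!*}b$ and $\jmath_{!*}c$ are $\imath^{!*}\beta=\overline{H^0\beta^!}$ and $\jmath_{!*}\gamma=\overline{H^0\gamma_!}$. Note that $\gamma_!$ is the only morphism $\jmath_!c\to D\jmath_!c$ which $\jmath^*$ carries to $\gamma$. In particular $\jmath^*\jmath_{!*}\gamma\cong\gamma$ when $c\in\C^0$.

\begin{theorem}\label{split}
Every non-degenerate form $\beta$ in $\B$ satisfies
\[
[\beta]=[\imath_*\imath^{!*}\beta]+[\jmath_{!*}\jmath^*\beta]\qquad\text{in } W_0(\B)\cong W(\B^0).
\]
\end{theorem}

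\begin{proof}
Let $f\colon\imath_*\imath^!b\to b$ and $g\colon\jmath_!\jmath^*b\to b$ be the counits. Their duals are the units at $Db$, so by naturality $\beta|_f=\imath_*\beta^!$ and $\beta|_g=(\jmath^*\beta)_!$. For the same reason $Df\circ\beta$ is the unit $b\to\imath_*\imath^*b$ followed by an isomorphism. Hence, if $a=\im H^0f$, the long exact sequence of \eqref{triangle} gives $a^\perp=\im H^0g$. By \eqref{epi},
\[
(H^0\beta)_a\cong\overline{H^0(\beta|_f)}=\imath_*\imath^{!*}\beta,
\qquad
(H^0\beta)_{a^\perp}\cong\overline{H^0(\beta|_g)}=\jmath_{!*}\jmath^*\beta .
\]
Now apply Corollary \ref{three}(2) to $H^0\beta$, and use Proposition \ref{heart}.
\end{proof}

\begin{theorem}\label{sum}
The sequence
\[
0\longrightarrow W(\A^0)\xrightarrow{\ \imath_*\ }W(\B^0)\xrightarrow{\ \jmath^*\ }W(\C^0)\longrightarrow0
\]
is exact. If $\C^0$ is noetherian, then $\jmath^*$ has a unique additive section $s$ such that $s[\gamma]=[\jmath_{!*}\gamma]$ for all non-degenerate forms $\gamma$ on simple objects. In that case $W(\B^0)\cong W(\A^0)\oplus W(\C^0)$.
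\end{theorem}

\begin{proof}
Clearly $\jmath^*\imath_*=0$, and $\jmath^*$ is surjective because $\jmath^*\jmath_{!*}\gamma\cong\gamma$. If $[\imath_*\alpha]=0$ then $\imath_*\alpha$ has a lagrangian by Corollary \ref{three}(1). This lies in $\A^0$, which is closed under subobjects, so $[\alpha]=0$.

Let $\beta$ be a non-degenerate form on $b\in\B^0$ with $[\jmath^*\beta]=0$. By Corollary \ref{three}(1) there is a lagrangian $l\subset\jmath^*b$. Let $a$ be the image of the morphism $H^0\jmath_!l\to b$ given by adjunction. As $\jmath^*$ is exact and commutes with duality, $\jmath^*a=l$ and $\jmath^*(a^\perp)=l^\perp=l$. So $\jmath^*$ kills both $a/(a\cap a^\perp)$ and $a^\perp/(a\cap a^\perp)$. By Corollary \ref{three}(2),
\begin{equation}\label{kernel}
[\beta]=[\beta_a]+[\beta_{a^\perp}]\ \text{ is a sum of forms on subquotients of $b$ lying in $\A^0$.}
\end{equation}
This proves exactness in the middle.

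Let $W'\subset W(\B^0)$ be the subgroup of classes of forms on objects of finite length with no composition factor in $\A^0$. Such an object has no non-zero subquotient in $\A^0$, so \eqref{kernel} also shows that $\jmath^*$ is injective on $W'$.

Let $\gamma$ be a non-degenerate form on a simple object $c\in\C^0$, and put $e=\jmath_{!*}c$. For $y\in\A^0$ we have $\Hom(H^0\jmath_!c,y)=\Hom(c,\jmath^*y)=0$. So $e$ has no non-zero quotient in $\A^0$ and, being self-dual, no non-zero subobject in $\A^0$. If $t\subset e$ then $\jmath^*t$ is $0$ or $c$, so one of $t$ and $e/t$ lies in $\A^0$ and vanishes. Thus $e$ is simple and not in $\A^0$, and $[\jmath_{!*}\gamma]\in W'$.

When $\C^0$ is noetherian these classes $[\gamma]$ generate $W(\C^0)$, by Corollary \ref{three}(3). Hence $\jmath^*\colon W'\to W(\C^0)$ is an isomorphism, and $s$ is its inverse. The section is unique because it is prescribed on generators.
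\end{proof}

\begin{remarks}
(1) When $\B^0$ is noetherian this is the decomposition of \cite[Proposition 2.18]{SW}. The second summand there comes from the Serre subcategory generated by the simple objects $\jmath_{!*}c$. It is contained in $W'$ and is also a complement to $\ker\jmath^*$, so it equals $W'$.

(2) Since $\jmath_{!*}$ is additive, $s[\gamma]=[\jmath_{!*}\gamma]$ for every non-degenerate form on a semisimple object. This can fail for other forms \cite[\S3.3]{SW}, so the two terms in Theorem \ref{split} need not be the components of $[\beta]$ in Theorem \ref{sum}.

(3) With $H^0$ omitted, both proofs apply to gluings of abelian categories with duality. In place of \eqref{triangle} one only needs $\jmath_!\jmath^*b\to b\to\imath_*\imath^*b$ to be exact in the middle.
\end{remarks}

\section{Application to stratified spaces}\label{strat}

Let $X$ be as in the introduction. We use the standard facts which place its constructible sheaves in the setting of \S\ref{gluing}; see \cite[\S\S1.4, 2.1]{BBD} and \cite[\S4.2]{Sch}. Verdier duality is a $1$-duality on $\mathrm{D}^b_c(X)$. The $t$-structure for the perversity $p(S)=-\dim S/2$ is self-dual, with heart $\Perv(X)$. For a closed union of strata $Y$, the functors
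\[
\mathrm{D}^b_c(Y)\xrightarrow{\ \imath_*\ }\mathrm{D}^b_c(X)\xrightarrow{\ \jmath^*\ }\mathrm{D}^b_c(X-Y)
\]
commute with duality and extend to gluing data, and the perverse $t$-structure on $X$ is glued from those on $Y$ and $X-Y$.

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) is Proposition \ref{heart}, and part (2) is Theorem \ref{split} for the duality $(D,\epsilon\chi)$.

For part (1), let $S$ be a stratum of dimension $2d$. The objects of $\Perv(S)$ are the shifts $\mathcal L[d]$ of local systems of finite rank, so this category is noetherian. A morphism $\mathcal L[d]\to D(\mathcal L[d])$ is a pairing $\mathcal L[d]\otimes\mathcal L[d]\to or_S[2d]$, and interchanging the factors introduces the Koszul sign $(-1)^{d^2}=\epsilon_S$. Therefore
\[
W_\epsilon(\Perv(S))\cong W_{\epsilon\epsilon_S}(\Loc(S),or_S).
\]
Choose $S$ of maximal dimension, so that it is open in $X$. By Theorem \ref{sum},
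\[
W_\epsilon(\Perv(X))\cong W_\epsilon(\Perv(X-S))\oplus W_\epsilon(\Perv(S)),
\]
and the decomposition follows by induction on the number of strata.

The resulting isomorphism takes a form on a simple local system on a stratum to its intermediate extension to the closure of that stratum, extended by zero to $X$. Such forms generate the summands by Corollary \ref{three}(3). Hence the isomorphism does not depend on the order in which the strata are removed.
\end{proof}

\end{document}
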